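\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ZA}{\ZZ\langle Z\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}

\title{The classification of formal group laws over non-commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

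\begin{document}

\begin{abstract}
Nassau has shown that the Baker--Richter spectrum $M\xi$ carries the universal
strict, commutative, one-dimensional formal group law over a non-commutative ring.
We classify formal group laws over arbitrary rings in every dimension, assuming neither
strictness nor commutativity. Each of them descends, along a canonical Hopf--Galois
extension, from an ordinary formal group law over the centre of the larger ring.

We deduce a non-commutative Lazard theorem in all dimensions and show that
strictness can be dropped from Nassau's theorem for exactly those rings whose centre is torsion-free.
We also prove an exact functor theorem for $M\xi$, which realizes every Landweber exact law
by a unique complex oriented ring spectrum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a complex oriented ring spectrum that is not homotopy commutative.
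The tensor product of line bundles still gives an addition law
$x+y+\sum a_{i,j}x^iy^j$ in $E^*(\CP^\infty\times\CP^\infty)$, but $x$ and $y$ need not commute
with the coefficients or with each other.
Baker and Richter \cite{BR14} wrote down this law for their Thom spectrum $M\xi$ and pointed out that
the classical structure theory does not apply to it. Morava \cite{Mor20} connected it with the
Hopf algebra of non-commutative formal diffeomorphisms of \cite{BFK06}.
Nassau \cite{Nas24} then gave a general definition of a formal group law over a non-commutative ring.
His main theorem \cite[Thm.~6.1]{Nas24} says that the law of $M\xi$ is universal among those that are
one-dimensional, commutative and \emph{strict}, the last word meaning that $yx\equiv xy \bmod y^2$.
We know of no later improvement of this result.

Here we remove all three restrictions, by showing that the classical theory can be recovered
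through descent. The results are as follows.
\begin{enumerate}
\item Every formal group law over a ring $R$ determines a faithfully flat Hopf--Galois extension $R\subset B$,
its \emph{frame ring}. Over $B$ the coordinates become power series in central variables,
and the addition becomes an ordinary formal group law over the centre of $B$.
This construction is an equivalence of categories (Theorem~\ref{thm:class}).
\item In every dimension $d$ the universal strict commutative law lives on an explicit ring of invariants $N_d$.
This ring embeds in a free associative algebra. It is a free module over a free associative subalgebra,
with a basis of monomials in lifts of Lazard's generators (Theorem~\ref{thm:univ}).
For $d=1$ it is $M\xi_*$ (Corollary~\ref{cor:mxi}).
\item All laws over $R$ are strict if and only if the centre of $R$ is torsion-free.
All one-dimensional laws over $R$ are commutative if and only if the centre has no non-zero nilpotent
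torsion element (Theorem~\ref{thm:hyp}). So over a ring with torsion-free centre every one-dimensional law
comes from $M\xi$, and this fails over every other ring.
\item For a strict commutative one-dimensional law over an evenly graded ring $R$, the functor
$R\otimes_{M\xi_*}M\xi_*(-)$ is a homology theory if and only if Landweber's regularity condition holds in $R$.
It is then represented by a unique complex oriented ring spectrum with the given law (Theorem~\ref{thm:left}).
\end{enumerate}
The last result addresses the expectation, expressed in the introduction of \cite{Nas24},
that non-commutative complex oriented theories should be plentiful at all chromatic heights.

The frame ring is modelled on the bundle of formal coordinate systems of Gelfand and Kazhdan \cite{GK71}
and on the ring $MU_*E$. The expansion of $x$ in a central variable is due to Baker and Richter
in the case of $M\xi$. For general laws it appears as a hypothetical guide in a footnote to
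\cite[Lemma~2.4]{Nas24}. The main work, done in section~\ref{sec:frame}, is to show that it always exists and that
the frame ring has the expected size.
We do not use Nassau's universality theorem, so we also obtain a new proof of it.

Two questions are left open. We determine the universal ring for non-strict commutative laws only modulo torsion
(Remark~\ref{rem:plus}), and our ring spectra are associative only up to homotopy.

Rings are associative and unital, and $\otimes$ means $\otimes_\ZZ$. They are ungraded until section~\ref{sec:top}.
The arguments of sections \ref{sec:def}--\ref{sec:univ} apply without change to evenly graded rings,
if the formal variables are given cohomological degree $2$ and completions are formed degreewise.

\section{Formal group laws as functors}\label{sec:def}

\subsection{Formal spaces and group laws}
Fix $d\ge1$. Let $\Gamma$ be the category of the sets $[n]=\{1,\dots,n\}$, $n\ge0$, and partially defined maps.
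For a covariant functor $A$ from $\Gamma$ to rings we write $A_n$ for its values and $f_*$ for the induced maps.
Since $[0]$ is a zero object, $A_n$ contains $A_0$ and has an augmentation to $A_0$, with kernel $\mm_n$.
For $a\in A_1$ let $a^{(k)}\in A_n$ be its image under $1\mapsto k$.
For $a\in A_m$ and $a'\in A_n$ let $a\times a'\in A_{m+n}$ be the product of their images under the inclusions
of the first $m$ and the last $n$ points.

\begin{definition}\label{def:law}
A \emph{formal space} of dimension $d$ over $R$ is such a functor with $A_0=R$, together with coordinates
$x_1,\dots,x_d\in\mm_1$. We require that $A_n$ is $\mm_n$-adically complete and Hausdorff, and that $\gr A_n$
is the polynomial ring over $R$ in central variables given by the classes of the $x_i^{(k)}$.

A \emph{formal group law} is a formal space with an extension of the functor $A$ to the category of free groups
on $e_1,\dots,e_n$, $n\ge 0$. Here a partial map $f$ sends $e_k$ to $e_{f(k)}$, or to $1$ if $f(k)$ is undefined.

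Morphisms are natural transformations that preserve the coordinates. They may change the base ring.
\end{definition}

Every element of $A_n$ is then uniquely a series $\sum r_\alpha x^\alpha$ in the ordered monomials
$x^\alpha=(x^{(1)})^{\alpha_1}\cdots(x^{(n)})^{\alpha_n}$, where $\alpha_k\in\NN^d$ and $r_\alpha\in R$.
For $n=2$ we write $x,y$ for $x^{(1)},x^{(2)}$.
The addition law is the map $\Delta\colon A_1\to A_2$ induced by $e_1\mapsto e_1e_2$.
The law is \emph{commutative} if $\Delta$ is invariant under the transposition of $[2]$.
There are unique $\kappa_{ijl}\in\mm_1^2$ with
\begin{equation}\label{eq:kappa}
y_jx_i-x_iy_j=\sum_l\kappa_{ijl}(x)\,y_l+(\text{monomials of degree $\ge2$ in $y$}),
\end{equation}
and $A$ is called \emph{strict} if all $\kappa_{ijl}$ vanish.

\begin{remark}
For $d=1$ the commutative laws are exactly those of \cite[Def.~2.2]{Nas24}, and strictness has the same meaning as there.
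Given $A$, the product $\times$ identifies $A_n$ with the completed $n$-th tensor power of $T=A_1$ over $R$.
The fold map, the transposition, $\Delta$ and the inversion make $T$ a commutative and cocommutative braided Hopf algebra.
The expansion of $xr$ gives the operators $\phi_k$ of \cite{Nas24}.

Conversely, the braiding of such a $T$ is an involution \cite{Sch98}. So its tensor powers form a symmetric monoidal category
in which $T$ is a commutative Hopf monoid. The tensor product is the coproduct of commutative monoids,
so $T$ is a cogroup and defines a functor on free groups. The condition on $\gr A_n$ holds because $\phi_0=1$
and $\Upsilon_{0,0}=1$, see \cite[Remark~2.7]{Nas24}.
\end{remark}

The standard formal space over a ring $C$ is $P_n(C)=C[[t^{(1)},\dots,t^{(n)}]]$,
where each $t^{(k)}$ is a copy of a $d$-tuple $t=(t_1,\dots,t_d)$ of central variables. For $n=2$ we write $s,t$.
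Let $h\colon A\to P(C)$ be any natural ring map on $\Gamma$. Put $\xi=h(x)$ and let $D=\xi'(0)$ be its Jacobian matrix.
Applying $h$ to \eqref{eq:kappa} and taking the coefficient of $t_m$ gives
\begin{equation}\label{eq:strict}
[D_{jm},\xi_i]=\sum_l h(\kappa_{ijl})\,D_{lm}.
\end{equation}

\subsection{Framed algebras}
For a commutative ring $K$ let $\GG(K)$ be the group, under composition, of all $g\in K[[t]]^d$
with $g(0)=0$ and $g'(0)$ invertible. Let $\GG_1(K)$ be the subgroup where $g'(0)=1$.
We treat two cases side by side.
In the \emph{general case} all formal spaces are allowed and $H$ is the coordinate ring of $\GG$.
In the \emph{strict case} only strict formal spaces are allowed and $H$ is the coordinate ring of $\GG_1$.

In both cases $H$ is a torsion-free commutative Hopf algebra. Its tautological element $g$ has components
$g_i=\sum b_{i,\alpha}t^\alpha$, and its coproduct is $g\mapsto(g\otimes1)\circ(1\otimes g)$.
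It is graded by giving $b_{i,\alpha}$ the \emph{weight} $|\alpha|-1$.
Right coactions are denoted by $\rho$ and are applied to power series coefficientwise.
The invariants of a comodule $M$ are $M^H=\{m:\rho m=m\otimes1\}$.
For $w\in P_n(C)$ and an ordinary formal group law $F$ we put
\[
w\circ g=w\bigl(g(t^{(1)}),\dots,g(t^{(n)})\bigr),\qquad F^g(s,t)=g^{-1}\bigl(F(g(s),g(t))\bigr).
\]

\begin{definition}
A \emph{framed algebra} is an $H$-comodule algebra $C$ together with a tuple $\xi\in C[[t]]^d$
such that $\xi(0)=0$ and $\rho\xi=\xi\circ g$. In the strict case we require that $D=\xi'(0)$ is the identity matrix.
In the general case we require that the entries of $D$ commute with each other and with $C^H$, and that $\det D$ is a unit.

A \emph{group law} on $(C,\xi)$ is an ordinary $d$-dimensional formal group law $F$ over the centre of $C$ with $\rho F=F^g$.
Morphisms are maps of comodule algebras that preserve $\xi$, and also $F$ if it is given.
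\end{definition}

\begin{lemma}\label{lem:inv}
For a framed algebra $(C,\xi)$ the rings
\[A_n(C)=\{w\in P_n(C):\rho w=w\circ g\}\]
form a formal space over $C^H$ with coordinates $\xi$. It is strict in the strict case.
A group law $F$ on $(C,\xi)$ makes $A(C)$ a formal group law with $\Delta w=w(F(s,t))$.

The same holds if $(H,g)$ is replaced by any commutative ring $K$ with an element $g\in\GG(K)$,
and the coaction by any ring map $\rho\colon C\to C\otimes K$.
\end{lemma}
\begin{proof}
The ordered monomials $\xi^\alpha$ in the $\xi_i(t^{(k)})$ have leading forms $(Dt)^\alpha$.
The matrix $D$ is invertible over a commutative subring of $C$.
So every $w\in P_n(C)$ is uniquely a series $\sum c_\alpha\xi^\alpha$.
The $\xi^\alpha\circ g=\rho(\xi^\alpha)$ form a topological basis of $P_n(C\otimes K)$ for the same reason.
Hence $\rho w=w\circ g$ holds exactly when all $c_\alpha$ are invariant.

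Each ordered monomial of degree at least $k$ is a left multiple of one of degree $k$.
So $\mm_n^k$ consists of the elements of order at least $k$ in $t$, and $\gr A_n(C)=C^H[Dt]$ has the required form.
If $D=1$ then \eqref{eq:strict} shows that $A(C)$ is strict.

Through $F$, a homomorphism of free groups gives a tuple $f(t)$ of series with central coefficients,
and $\rho f=g^{-1}\circ f\circ g$. Substitution of $f$ is a ring map, and for $w\in A_m(C)$ we have
$\rho(w\circ f)=w\circ g\circ\rho f=(w\circ f)\circ g$. So it preserves $A(C)$.
\end{proof}

\section{Symmetric functions and the frame ring}\label{sec:frame}

In this section $A$ is a formal space over $R$. We construct a framed algebra from which it can be recovered.

\subsection{Symmetric functions}
The first step is to show that $A$ becomes standard once its multiplication is forgotten.
For $d=1$ the elements $U_c$ in the proof play the role of the top Chern classes,
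which are constructed in \cite[\S3.1]{Nas24} from a non-commutative Vieta theorem.
We use a cocycle argument that works in every dimension.
The idea of eliminating diagonal terms by setting $y=x$ is taken from \cite[Lemma~3.1]{Nas24}.

\begin{lemma}\label{lem:linear}
There is an isomorphism $\theta\colon P(R)\to A$ of functors from $\Gamma$ to filtered left $R$-modules
which induces the ring isomorphism $t\mapsto x$ on the associated graded.
\end{lemma}
\begin{proof}
Fix a non-decreasing map $c\colon[m]\to[d]$, and let $\Sigma$ be the group of permutations of $[m]$ that preserve $c$.
Let $\bar A_m$ be the intersection of the kernels of the $m$ maps $A_m\to A_{m-1}$ that forget one point.
It consists of the series in which every monomial involves each of $x^{(1)},\dots,x^{(m)}$.
Thus $\gr^k\bar A_m$ is a free $R$-module on a set of monomials that is permuted by $\Sigma$.
We claim that there is a $\Sigma$-invariant $U_c\in\bar A_m$ with
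\[U_c\equiv x^{(1)}_{c(1)}\cdots x^{(m)}_{c(m)}\pmod{\mm_m^{m+1}}.\]

The product on the right is invariant modulo $\mm_m^{m+1}$.
Suppose that $U\in\bar A_m$ is invariant modulo $\mm_m^k$ for some $k>m$.
Then $\gamma(\sigma)=\sigma U-U$ is a $1$-cocycle with values in $\gr^k\bar A_m$. By Shapiro's lemma
\[H^1(\Sigma;\gr^k\bar A_m)=\bigoplus_e\Hom(\Stab(e),R),\]
where $e$ runs through representatives of the orbits of monomials.
The $e$-component of $\gamma$ sends $\sigma$ to the coefficient of $e$ in $\gamma(\sigma)$.
Each stabilizer is a Young subgroup and so is generated by transpositions.
It therefore suffices to show, for a transposition $\tau=(a\,b)\in\Sigma$,
that no $\tau$-fixed monomial occurs in $\gamma(\tau)$.

Let $\mu\colon[m]\to[m-1]$ be a surjection that identifies $a$ and $b$.
From $\mu\tau=\mu$ we get $\mu_*\gamma(\tau)=0$, and from $\tau^2=1$ we get $\tau\gamma(\tau)=-\gamma(\tau)$.
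The second equation shows that the non-fixed monomials occur in pairs $r(e-\tau e)$, and these are killed by $\mu_*$.
The fixed monomials $x^\alpha$ are those with $\alpha_a=\alpha_b$.
They have pairwise distinct images under $\mu_*$, because $2\alpha_a$ determines $\alpha_a$.
So their coefficients vanish.

Hence $\gamma$ is a coboundary. We can correct $U$ by an element of $\bar A_m\cap\mm_m^k$
to make it invariant modulo $\mm_m^{k+1}$, and in the limit we obtain $U_c$.

Every monomial of $P_n(R)$ has the form $f_*(t^{(1)}_{c(1)}\cdots t^{(m)}_{c(m)})$ for a unique $c$
and an everywhere defined $f\colon[m]\to[n]$ that is unique up to $\Sigma$.
Let $\theta$ send it to $f_*U_c$, and extend $R$-linearly and continuously.
This is natural, because a map that is not everywhere defined kills both $t^{(1)}_{c(1)}\cdots t^{(m)}_{c(m)}$ and $U_c$.
It induces $t\mapsto x$ on the associated graded, so it is a filtered isomorphism.
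\end{proof}

\subsection{The ring of jets}
Let $J=J(A)$ be the abelian group generated by symbols $\langle a,\alpha\rangle$,
for $a\in A_n$, $\alpha\in(\NN^d)^n$ and $n\ge0$, subject to the relations which say that
\[h\colon A_n\to P_n(J),\qquad h(a)=\sum_\alpha\langle a,\alpha\rangle\,t^\alpha\]
is additive and natural on $\Gamma$. The product $\times$ is associative, biadditive and natural in both variables.
Therefore
\[\langle a,\alpha\rangle\langle a',\alpha'\rangle=\langle a\times a',(\alpha,\alpha')\rangle\]
defines a ring structure on $J$. The product of $A_n$ is $\times$ followed by the fold map $[2n]\to[n]$,
so $h$ is a ring map. By construction it is the universal natural ring map from $A$ to a standard formal space.
It sends $\mm_n$ to series without constant term, so it preserves the filtrations.

Let $J_w$ be spanned by the symbols $\langle a,\alpha\rangle$ with $a\in\mm_n^k$ and $|\alpha|-k\le w$.
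This is an increasing, exhaustive and multiplicative filtration with $J_{-1}=0$.
We write
\[\xi_i=h(x_i)=\sum_{|\alpha|\ge1}z_{i,\alpha}t^\alpha,\qquad D=\xi'(0),\]
so that $z_{i,\alpha}\in J_{|\alpha|-1}$.

\begin{lemma}\label{lem:pbw}
The ring $\gr J$ is the polynomial ring over $R$ in central variables given by the classes of the $z_{i,\alpha}$.
\end{lemma}
\begin{proof}
First let $A=P(R)$. A natural ring map $P(R)\to P(C)$ is the same as a ring map $R\to C$ together with
a tuple $\xi\in C[[t]]^d$ without constant term whose coefficients commute with each other and with $R$.
So $J(P(R))=R[z_{i,\alpha}]$. The coefficient of $t^\alpha$ in $\xi^\beta$ is homogeneous of weight
$|\alpha|-|\beta|$, where $z_{i,\alpha}$ has weight $|\alpha|-1$.
Hence $J_w$ consists of the polynomials of weight at most $w$, and the lemma holds in this case.

In general, the filtered left $R$-module $J(A)$ depends only on $A$ as a functor to filtered left $R$-modules.
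So Lemma~\ref{lem:linear} gives a filtered isomorphism $J(P(R))\to J(A)$,
$\langle a,\alpha\rangle\mapsto\langle\theta a,\alpha\rangle$.
If $a$ and $a'$ have orders $k$ and $k'$, then $\theta(a\times a')-\theta a\times\theta a'$ has order greater than $k+k'$.
The isomorphism is therefore multiplicative on the associated graded.
It matches the classes of the $z_{i,\alpha}$ because $\theta t_i\equiv x_i\bmod\mm_1^2$.
\end{proof}

\subsection{The frame ring}
By Lemma~\ref{lem:pbw}, $J_0$ is the polynomial ring over $R$ on the entries of $D$,
and the ordered monomials in the $z_{i,\alpha}$ form a basis of $J$ as a left $R$-module.

In the strict case \eqref{eq:strict} shows that the entries of $D$ are central in $J$.
We let $B$ be the quotient of $J$ by the relation $D=1$.
It is a free left $R$-module on the ordered monomials in the $z_{i,\alpha}$ with $|\alpha|\ge2$.

In the general case put $\delta=\det D$. Its class in $\gr J$ is central and is not a zero divisor.
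So $\delta$ is not a zero divisor in $J$, and $\ad\delta$ lowers the filtration and is locally nilpotent.
The powers of $\delta$ therefore form an Ore set, and we let $B=J[\delta^{-1}]$.
The formula $b\delta^{-1}=\sum_{k\ge0}\delta^{-k-1}(\ad\delta)^kb$ shows that
$B_w=\bigcup_k\delta^{-k}J_w$ is a multiplicative filtration.

In both cases we call $B$ the \emph{frame ring} of $A$, and we have
\begin{equation}\label{eq:grB}
\gr B=R\otimes H,\qquad z_{i,\alpha}\leftrightarrow b_{i,\alpha}.
\end{equation}
The natural ring map $a\mapsto h(a)\circ g$ is classified by a ring map $\rho\colon J\to J\otimes H$.
It is a coaction by the uniqueness part of the universal property.
Since $\rho D=D\,g'(0)$, it induces a coaction on $B$. This fixes $R$ and satisfies $\rho\xi=\xi\circ g$.

A \emph{Hopf module} is a left $B$-module $M$ with an $H$-coaction such that $\rho(bm)=\rho(b)\rho(m)$.

\begin{thm}\label{thm:galois}
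The ring $B$ is faithfully flat over $R$ on both sides, and the map
\[\mathrm{can}\colon B\otimes_RB\to B\otimes H,\qquad b\otimes b'\mapsto\rho(b)(b'\otimes1)\]
is bijective. The functors $B\otimes_R-$ and $(-)^H$ are inverse exact equivalences between
left $R$-modules and Hopf modules. In particular $B^H=R$.
\end{thm}
\begin{proof}
By \eqref{eq:grB} the bimodule $B/R$ has an exhaustive filtration whose quotients are tensor products of $R$
with torsion-free abelian groups. So $B/R$ is flat on both sides, and $B$ is faithfully flat.

The coaction preserves the tensor product filtration, and on the associated graded it is the coproduct of $H$
tensored with $R$. Thus $\gr(\mathrm{can})$ is obtained by tensoring $R$ with the canonical map
$H\otimes H\to H\otimes H$, which is bijective for a commutative Hopf algebra.
The filtrations are exhaustive and bounded below, so $\mathrm{can}$ is bijective.

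For a left $B$-module $M$ we obtain $B\otimes_RM\cong M\otimes H$.
Under this isomorphism a Hopf module structure on $M$ is the same as a descent datum $M\to B\otimes_RM$.
The remaining claims are therefore faithfully flat descent, in the form due to Schneider \cite{Sch90}.
\end{proof}

In particular $(B,\xi)$ is a framed algebra.

\section{The classification of formal group laws}\label{sec:class}

\begin{thm}\label{thm:class}
In both the general and the strict case, the frame ring and the functor $C\mapsto A(C)$ are inverse equivalences
\begin{enumerate}
\item between formal spaces and framed algebras, and
\item between formal group laws and framed algebras with a group law $F$.
\end{enumerate}
The base ring is the ring of invariants. A formal group law is commutative if and only if $F$ is.
\end{thm}

The point that remains to be established is that the addition law becomes central over the frame ring.

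\begin{lemma}\label{lem:central}
Let $A$ be a formal group law with frame ring $B$, and let $f$ be a homomorphism between the free groups of ranks $m$ and $n$.
There is a unique continuous left $B$-linear map $f_B\colon P_m(B)\to P_n(B)$ with $f_Bh=hf_*$.
It is a ring map, and the series $f_B(t_i^{(k)})$ have central coefficients.
\end{lemma}
\begin{proof}
The $h(x^\alpha)$ form a topological basis of $P_m(B)$ as a left $B$-module,
and $f_*$ is left $R$-linear and preserves the filtrations. This gives existence and uniqueness.

Let $s$ be one more tuple of variables, placed in front of the others.
Let $\tilde f\colon P_{1+m}(B)\to P_{1+n}(B)$ be obtained by applying $f_B$ to the coefficients of the monomials in $s$.
This map is left $B[[s]]$-linear. Let $f'$ be the free product of the identity of the free group of rank one with $f$.
Then $f'_*(a'\times a)=a'\times f_*a$, and hence $\tilde fh=hf'_*$ on ordered monomials and so on all of $A_{1+m}$.

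Now take $a\in A_m$ and multiply its image in $A_{1+m}$ on the \emph{right} by $x_i^{(1)}$.
Since $f'_*$ is a ring map, we find
\[\tilde f\bigl(h(a)\,\xi_i(s)\bigr)=h(f_*a)\,\xi_i(s).\]
The coefficient of $s^\alpha$ gives $f_B(h(a)z_{i,\alpha})=f_B(h(a))z_{i,\alpha}$.
By left linearity $f_B$ commutes with right multiplication by $z_{i,\alpha}$.
It also commutes with right multiplication by $R$, because $f_*$ does. So it is a map of $B$-bimodules.
As the variables commute with $B$, so do their images.

Finally, $f_B(w\,h(a))=f_B(w)f_B(h(a))$ holds for $w=b\,h(a')$, and hence for all $w$.
Together with right $B$-linearity this shows that $f_B$ is multiplicative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $A$ be a formal space with frame ring $B$.
By Lemma~\ref{lem:inv} and Theorem~\ref{thm:galois}, $A(B)$ is a formal space over $R$.
The map $h\colon A\to A(B)$ is the identity on $R$ and preserves the coordinates, so it is an isomorphism.

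Conversely let $C$ be a framed algebra, and let $B$ be the frame ring of $A(C)$.
The inclusion $A(C)\subset P(C)$ is classified by a map of framed algebras $B\to C$ that is the identity on $R=C^H$.
It makes $C$ a Hopf module, so $C\cong B\otimes_RC^H=B$ by Theorem~\ref{thm:galois}. This proves (1).

Now let $A$ be a formal group law. The maps $f_B$ of Lemma~\ref{lem:central} are substitutions by series with central coefficients.
By uniqueness they are functorial in $f$, and they are the standard maps when $f$ comes from $\Gamma$.
So they are the substitutions attached to an ordinary formal group law $F=\Delta_B(t)$ over the centre of $B$. It satisfies
\begin{equation}\label{eq:F}
\sum_\alpha z_{i,\alpha}F^\alpha=h(\Delta x_i).
\end{equation}

An equation of this form has at most one solution $F$ without constant term, whether or not its coefficients are central.
Indeed, the leading form of the difference of two solutions would be annihilated by the invertible matrix $D$.
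Applying $\rho$ to \eqref{eq:F} gives an equation of the same form for $\rho F$, namely
\[(\xi\circ g)(\rho F)=\xi\bigl(F(g(s),g(t))\bigr).\]
It is also solved by $F^g$, so $\rho F=F^g$.

The same uniqueness shows that morphisms of laws preserve $F$, that our construction is inverse to the one in Lemma~\ref{lem:inv},
and that $F$ is symmetric exactly when $\Delta$ is.
\end{proof}

\begin{remark}
In the strict case the frame $\xi$ records only the choice of coordinates.
Let $R\subset C$ be any faithfully flat $H$-Galois extension, and let $H$ coact on $C[t]/(t)^k$ through $\rho$ and $t\mapsto g^{-1}(t)$.
Taking invariants is exact on these Hopf modules. So the $t_i$, which are invariant modulo $(t)^2$, lift to a frame.
Thus every such extension is a frame ring.
\end{remark}

\section{The universal formal group law in dimension $d$}\label{sec:univ}

We now work in the strict case. Let $L_d$ be the commutative ring that carries the universal ordinary commutative
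$d$-dimensional formal group law $F$. We use Lazard's theorem \cite{Laz55}, see also \cite[\S\S9--11]{Haz12}.
It says that $L_d$ is a polynomial ring over $\ZZ$ on homogeneous generators $\ell_1,\ell_2,\dots$ of positive weight,
and that the map $L_d\to H$ classifying $g^{-1}(g(s)+g(t))$ is injective and becomes bijective over $\mathbb Q$.

Let $\ZA$ be the free associative algebra on generators $Z_{i,\alpha}$ of weight $|\alpha|-1$, for $1\le i\le d$ and $|\alpha|\ge2$.
Put $\xi_i=t_i+\sum Z_{i,\alpha}t^\alpha$. The formulas $\rho F=F^g$ and $\rho\xi=\xi\circ g$ define coactions on $L_d$ and $\ZA$, and we set
\[\YY_d=\ZA^H\ \subset\ N_d=(L_d\otimes\ZA)^H.\]

\begin{thm}\label{thm:univ}
\leavevmode
\begin{enumerate}
\item The ring $N_d$ carries a strict commutative formal group law of dimension $d$ that has a unique morphism
to every other such law. Likewise $\YY_d$ carries the universal strict formal space.
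\item Specializing $F$ to $s+t$ gives an embedding $N_d\subset\ZA$ that becomes an isomorphism over $\mathbb Q$.
Under it the coordinates become $\xi(t)$ and the addition law becomes $\xi(s+t)$.
\item Write $\ell_j$ as a homogeneous integral polynomial in the coefficients of $F$.
Let $X_j\in N_d$ be the same polynomial in the coefficients of $\Delta x$, with the factors taken in any order.
Then $N_d$ is a free left and right $\YY_d$-module on the monomials $X_1^{a_1}X_2^{a_2}\cdots$.
\item The ring $\YY_d$ is a free associative algebra.
\end{enumerate}
\end{thm}

For $d=1$ these statements correspond to \cite[Thms.~2.5, 5.5 and 6.1]{Nas24}.
The use of the word length filtration in part (4) follows \cite[\S5.1]{Nas24}.

\begin{proof}
(1) The ring $\ZA$ is the initial framed algebra, and $L_d\otimes\ZA$ is the initial framed algebra with a commutative group law.
Now apply Theorem~\ref{thm:class}.

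(2) The map $L_d\to H$ is a map of comodule algebras, and its composite with the counit classifies $s+t$.
For any comodule $V$ the counit induces an isomorphism $(H\otimes V)^H\cong V$.
Taking $V=\ZA$, the claim follows from Lazard's theorem.

(3) By Theorem~\ref{thm:class}, $\ZA$ is a frame ring over $\YY_d$.
So Theorem~\ref{thm:galois} shows that $V\mapsto(V\otimes\ZA)^H$ is an exact functor on comodules.
The elements of weight at most $k$ form a subcomodule of $L_d$, and the coaction on the successive quotients is trivial.
The induced increasing filtration of $N_d$ therefore has
\[\gr N_d=L_d\otimes\YY_d\]
as a ring. Each coefficient of $\Delta x$ is homogeneous in $L_d\otimes\ZA$.
By \eqref{eq:F} it becomes the corresponding coefficient of $F$ when all $Z_{i,\alpha}$ are set to zero.
Hence $X_j$ represents $\ell_j$ in $\gr N_d$, and the claim follows.

(4) Enumerate the generators as $Z_1,Z_2,\dots$, and the $b_{i,\alpha}$ accordingly.
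Let $\ff$ be the free Lie ring on the $Z_j$ and let $\ff'=[\ff,\ff]$.
By the Poincar\'e--Birkhoff--Witt theorem $\ZA=U(\ff)$ is a free left $U(\ff')$-module on the ordered monomials $Z^\mu$.
For $u\ne0$ in $\ZA$ let $\bar u$ be its component of lowest word length.
We claim that the $\bar y$ with $y\in\YY_d$ span $U(\ff')$.

Give the $b_j$ length one as well. Up to longer words $\rho$ agrees with the ring map
$\bar\rho\colon Z_j\mapsto Z_j\otimes1+1\otimes b_j$. So $\bar y$ is $\bar\rho$-invariant for $y\in\YY_d$.
The map $\bar\rho$ fixes $U(\ff')$. If $u=\sum u_\mu Z^\mu$ with $u_\mu\in U(\ff')$, and $|\mu|$ is maximal with $u_\mu\ne0$,
then the coefficient of $b^\mu$ in $\bar\rho u$ is $u_\mu$. Hence the $\bar\rho$-invariants are exactly $U(\ff')$, and $\bar y\in U(\ff')$.

Conversely let $u\in U(\ff')$ be non-zero and homogeneous for the word length.
As $\ZA$ is a frame ring, we can write $u=\sum y_\mu Z^\mu$ with $y_\mu\in\YY_d$.
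The sum of those terms $\bar y_\mu Z^\mu$ that have minimal length is non-zero, since the $Z^\mu$ are independent over $U(\ff')$.
So this sum equals $u$, and by independence again $u=\bar y_0$. This proves the claim.

Thus $U(\ff')$ is the associated graded of $\YY_d$ for the length filtration, which is finite in each weight.
By repeated Lazard elimination \cite[Ch.~II, \S2.9]{Bou89}, $\ff'$ is the free Lie ring on the commutators
\[[Z_{j_1},[\dots,[Z_{j_n},[Z_p,Z_q]]\dots]],\qquad j_1\ge\dots\ge j_n\ge p<q,\quad n\ge0.\]
Any lifts of these that are homogeneous for the weight generate $\YY_d$ freely.
\end{proof}

\section{Strictness and commutativity}\label{sec:hyp}

We now decide when the two remaining hypotheses of Theorem~\ref{thm:univ} are needed.
For this we use the general case of the classification.

\begin{thm}\label{thm:hyp}
Let $R$ be a ring.
\begin{enumerate}
\item If the centre of $R$ is torsion-free, then every formal group law over $R$, of any dimension, is strict.
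Otherwise there is a commutative one-dimensional law over $R$ that is not strict.
\item Every one-dimensional formal group law over $R$ is commutative if and only if the centre of $R$
contains no non-zero element that is both nilpotent and torsion.
\end{enumerate}
\end{thm}

For commutative rings and ordinary laws, part (2) is the theorem of Lazard and Connell \cite{Con66}, \cite[\S6]{Haz12}.
We begin with the example needed for part (1). It is patterned on the Jordanian twist of the two-dimensional non-abelian Lie algebra.

\begin{lemma}\label{lem:example}
For every prime $p$ there is a commutative one-dimensional formal group law over $\ZZ[c]/(pc)$ in which the base ring is central and
\[yx-xy\equiv c\,(xy^p-x^py)\pmod{\mm_2^{p+2}}.\]
\end{lemma}
\begin{proof}
Let $\Lambda=\FF_p[c]$. Form the Ore extension of $\Lambda[z]/(z^p-1)$ by an element $w$ with $[w,z]=cz$, where $\Lambda$ is central.
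The element $w^p-c^{p-1}w$ is central. The quotient $C$ by it is a free $\Lambda$-module on the $z^iw^j$ with $0\le i,j<p$.

Let $K=\FF_p[a,b]/(a^p-1,b^p)$ and $g(t)=at+bt^p$. Define a $\Lambda$-algebra map $\rho\colon C\to C\otimes K$ by
$z\mapsto za$ and $w\mapsto w+zb$. It respects the last relation because Jacobson's formula gives $(w+zb)^p=w^p+c^{p-1}zb$.
The invariants of $\rho$ are $\Lambda$. Indeed, setting $b=0$ shows that an invariant is a polynomial in $w$,
and the highest power of $b$ in its image then shows that it is constant.

The series $\xi(t)=zt+wt^p$ satisfies $\rho\xi=\xi\circ g$, and $F=s+t$ satisfies $F^g=F$.
So Lemma~\ref{lem:inv} gives a commutative law $A$ over $\Lambda$, with $\Lambda$ central and $\Delta x=x+y$. We compute
\[[\xi(t),\xi(s)]=cz\,(st^p-s^pt).\]
Since $z^{p+1}=z$, this is the stated congruence.

Finally, $A_n/cA_n$ embeds in the commutative ring $P_n(C/cC)$, so $A/cA$ is the ordinary additive law over $\FF_p$.
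The fibre product of $A$ with the additive law over $\ZZ$ is the required law over $\ZZ\times_{\FF_p}\Lambda=\ZZ[c]/(pc)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
(1) If the centre has torsion, then it contains some $c\ne0$ with $pc=0$ for a prime $p$.
The completed base change of the law of Lemma~\ref{lem:example} along $\ZZ[c]/(pc)\to R$ is not strict.

Conversely let $A$ be a non-strict law over $R$, with frame ring $B$ and group law $F$.
Let $k\ge2$ be the least order of the series $\kappa_{ijl}$, and let $\bar\kappa_{ijl}\in R[t]$ be their parts of degree $k$.
Fix $j$ and $m$, and consider the derivation $\partial=[D_{jm},-]$. It kills $R$ and the centre of $B$.
By \eqref{eq:strict} each $\partial\xi_i$ has order at least $k$, and its part of degree $k$ is
\[Q_i(t)=\sum_l\bar\kappa_{ijl}(Dt)\,D_{lm}.\]
In $B[[s,t]]$ we have, for $r\in R$, the identities
\[\xi_i(F(s,t))=\xi_i(s)+\xi_i(t)+\cdots,\qquad \xi_i(t)\,r=r\,\xi_i(t)+\cdots,\]
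where the dots are $R$-linear combinations of monomials of degree at least $2$ in the $\xi$'s.
Applying $\partial$ and taking the parts of degree $k$ gives
\[Q_i(s+t)=Q_i(s)+Q_i(t),\qquad Q_ir=rQ_i.\]
These equations have coefficients in the subring $B_0=R[D,\delta^{-1}]$, where we may specialize $D$ to the identity matrix.
This turns $Q_i$ into $\bar\kappa_{ijm}$. So the coefficients of $\bar\kappa_{ijm}$ are central in $R$,
and setting $s=t$ shows that they are killed by $2^k-2$. They are not all zero, so the centre has torsion.

(2) Let $A$ be a one-dimensional law that is not commutative.
Apply the Lazard--Connell theorem to the centre of $B$ modulo its ideal of nilpotent torsion elements.
It shows that the coefficients of $F(s,t)-F(t,s)$ are nilpotent and torsion.
Let $\sum C_{ij}s^it^j$ be the leading form of this series, and let $k$ be its degree.
By \eqref{eq:F} the difference between $\Delta x$ and its transpose has leading form $\sum D^{1-k}C_{ij}x^iy^j$.
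Its coefficients lie in $R$ and are not all zero.
They are nilpotent, torsion and central in $R$, since $D$ commutes with $R$ and the $C_{ij}$ are central in $B$.

Conversely, if the centre contains a non-zero nilpotent torsion element, then it contains some $c\neq0$ with $c^2=pc=0$ for a prime $p$.
The classical example $x+y+cxy^p$, with central variables, is then a law that is not commutative.
\end{proof}

\begin{remark}\label{rem:plus}
A law is specified by operators on $R$, namely the coefficients of $x_ir$, and by constants, all subject to identities.
So there is also a universal commutative law without the strictness assumption, over some ring $N_d^+$.
The torsion ideal of $N_d^+$ is stable under the operators, and Theorems \ref{thm:univ} and \ref{thm:hyp} show that the quotient by it is $N_d$.
By Lemma~\ref{lem:example} the ring $N_1^+$ has $p$-torsion for every prime $p$. We have not computed this torsion.
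\end{remark}

\section{Complex oriented ring spectra}\label{sec:top}

From now on $d=1$, rings are evenly graded, and we work in the strict case.
Ring spectra are associative and unital up to homotopy.
A spectrum is called \emph{even} if its homotopy groups are concentrated in even degrees.

\subsection{The frame ring of a ring spectrum}
Recall from \cite{Qui69} and \cite[Part~II]{Ada74} that $MU_*=L_1=:L$ and $MU_*MU=L\otimes H$.
An $MU_*MU$-comodule is a graded $L$-module with a compatible $H$-coaction, and its primitives are the $H$-invariants.
With our conventions the orientation $t$ of $MU$ transforms by $t\mapsto g^{-1}(t)$.

Let $E$ be an even ring spectrum with complex orientation $x$.
Then $MU_*E$ is a comodule algebra in which $L$ is central, and
\[(MU\wedge E)^*\bigl((\CP^\infty)^n\bigr)=P_n(MU_*E).\]
The image of $x$ is a series $\xi=t+\cdots$ with $\rho\xi=\xi\circ g$.
So $MU_*E$ is a framed algebra with a commutative group law.

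\begin{lemma}\label{lem:top}
For every spectrum $X$ the Hurewicz map $E_*X\to MU_*(E\wedge X)^H$ is an isomorphism.
The formal group law $E^*((\CP^\infty)^n)$ of $E$ is $A(MU_*E)$, so its frame ring is $MU_*E$.
\end{lemma}
\begin{proof}
Since $MU$ has only even cells, the unit of $E$ extends to a map $MU\to E$.
Then $E\to MU\wedge E\to E\wedge E\to E$ is the identity, so $E\wedge X$ is a retract of $MU\wedge E\wedge X$.
The map $\pi_*Y\to(MU_*Y)^H$ is an isomorphism when $Y$ has the form $MU\wedge Y'$, and hence also for retracts of such spectra.

For the second claim let $X$ be the dual of $(\CP^k)^n_+$ and pass to the limit over $k$.
The last assertion follows from Theorem~\ref{thm:class}.
\end{proof}

\begin{corollary}\label{cor:mxi}
The law of $M\xi$ is the universal one of Theorem~\ref{thm:univ}. In particular $M\xi_*=N_1$.
\end{corollary}
\begin{proof}
The spectrum $M\xi$ is even, because it splits at each prime into even suspensions of $BP$ \cite{BR08}.
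The ring $H_*(M\xi;\ZZ)$ is the free associative algebra on the coefficients of the expansion of $x$
in the orientation of $H\ZZ$ \cite[\S\S1--2]{BR14}.
The Atiyah--Hirzebruch spectral sequence for $MU_*M\xi$ collapses.
So the words in the higher coefficients of $\xi$ form an $L$-basis, and $MU_*M\xi=L\otimes\ZA$ as a framed algebra.
\end{proof}

\subsection{The exact functor theorem}
Let $A$ be a strict commutative law over $R$. It is classified by a map $M\xi_*\to R$.
For a prime $p$ let $[p](x)$ be the image of $x$ under $e_1\mapsto e_1^p$.
Let $v_n\in R$ be its coefficient of $x^{p^n}$, so that $v_0=p$, and put $I_n=Rv_0+\dots+Rv_{n-1}$.

\begin{thm}\label{thm:left}
The $I_n$ are two-sided ideals, and $v_n$ is central in $R/I_n$. The following conditions are equivalent.
\begin{enumerate}
\item For all primes $p$ and all $n\ge0$, multiplication by $v_n$ is injective on $R/I_n$.
\item The functor $X\mapsto R\otimes_{M\xi_*}M\xi_*X$ is a homology theory.
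\end{enumerate}
If they hold, this homology theory is represented by a complex oriented ring spectrum $E$ whose formal group law is $A$.
For every even complex oriented ring spectrum $E'$, the homotopy classes of orientation preserving ring maps $E\to E'$
correspond bijectively to the morphisms from $A$ to the law of $E'$.
In particular $E$ is unique up to unique isomorphism in the homotopy category.
\end{thm}

We need two classical inputs. Let $\tilde v_n\in L$ and $\tilde I_n\subset L$ be defined like $v_n$ and $I_n$.

The first is that, for a graded $L$-module $M$, the functor $M\otimes_LMU_*(-)$ is a homology theory
if and only if every $\tilde v_n$ acts injectively on $M/\tilde I_nM$.
Sufficiency is Landweber's theorem \cite{Lan76}.
For necessity, which is also known \cite{Rud86}, apply the functor to the cofibre sequence of $\tilde v_n$ on $MU/\tilde I_n$.
Its connecting map vanishes in $MU$-homology, so exactness forces $\tilde v_n$ to be injective on $(M/\tilde I_nM)\otimes H$.

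The second concerns representability. Homology theories and their natural transformations are represented
by spectra and maps \cite{Ada71}. Call a spectrum \emph{evenly generated} if every map to it from a finite spectrum
factors through a finite spectrum with only even cells.
A map from an evenly generated spectrum to an even spectrum is null if it induces zero on homology theories,
see \cite[\S2.1]{HS99} or \cite[Lecture~17]{Lur10}.

\begin{proof}[Proof of Theorem~\ref{thm:left}]
Let $B$ be the frame ring of $A$. Its group law $F$ makes it an algebra over $L$.

We first show by induction that $\tilde I_nB=BI_n$. Modulo $\tilde I_nB$ we have
\[h([p](x))=\xi([p]_F(t))\equiv\tilde v_nt^{p^n}+\cdots.\]
Since $h(x^k)=t^k+\cdots$, this gives $v_n\equiv\tilde v_n\bmod\tilde I_nB$, and the induction continues.
Thus $B/\tilde I_nB=B\otimes_RR/I_n$. By faithful flatness $I_n=R\cap\tilde I_nB$.
So $I_n$ is two-sided and $v_n$ is central modulo $I_n$.
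Moreover $v_n$ is injective on $R/I_n$ exactly when $\tilde v_n$ is injective on $B/\tilde I_nB$.

Next put $E_*X=(B\otimes_LMU_*X)^H$. The ring $B_\xi=MU_*M\xi$ is free over $L$.
So Lemma~\ref{lem:top} and Theorem~\ref{thm:galois} give an isomorphism of Hopf modules
\[B_\xi\otimes_{M\xi_*}M\xi_*X\cong MU_*(M\xi\wedge X)\cong B_\xi\otimes_LMU_*X.\]
Extending scalars along $B_\xi\to B$ and taking invariants, we obtain
\begin{equation}\label{eq:E}
E_*X\cong R\otimes_{M\xi_*}M\xi_*X,\qquad B\otimes_RE_*X\cong B\otimes_LMU_*X.
\end{equation}
By faithful flatness $E_*(-)$ is exact if and only if $B\otimes_LMU_*(-)$ is.
Together with the previous paragraph and the first classical input, this proves that (1) and (2) are equivalent.

Assume that they hold, and let $E$ represent $E_*(-)$. Then $\pi_*E=R$ is even.
For finite $X$, \eqref{eq:E} writes any element of $E^0X$ as a finite sum $\sum r_i\otimes m_i$ with $m_i\in M\xi^*X$ of even degree.
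Each $m_i$ factors through a suspension of a finite skeleton of $M\xi$, which has only even cells.
Hence $E$ is evenly generated, and so are its smash powers.

Because $L$ is central in $B$, the products of $B$ and $MU$ define a natural, associative and unital pairing
$E_*X\otimes E_*Y\to E_*(X\wedge Y)$. It assigns compatible classes in $E^0(X\wedge Y)$ to pairs of maps $X\to E$, $Y\to E$ from finite spectra.
Since $(E\wedge E)_*(-)$ is the colimit of the theories $(X\wedge Y)_*(-)$, these define a natural transformation $(E\wedge E)_*(-)\to E_*(-)$.
By the second classical input it comes from a unique map $E\wedge E\to E$, and this map is associative and unital.

Evaluating the definition of $E_*$ on the duals of the $(\CP^k)^n_+$ and passing to the limit gives
$E^*((\CP^\infty)^n)=A_n(B)$. This identification respects the products and the maps induced by homomorphisms of tori.
So $\xi$ is a complex orientation of $E$, and its formal group law is $A(B)=A$.

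Finally let $E'$ be even and complex oriented. By Lemma~\ref{lem:top}, a morphism from $A$ to the law of $E'$
is a map $B\to MU_*E'$ of framed algebras with group laws. It induces a multiplicative natural transformation
\[E_*X=(B\otimes_LMU_*X)^H\longrightarrow MU_*(E'\wedge X)^H=E'_*X.\]
By the second classical input this comes from a ring map $E\to E'$, and that map induces the given morphism.

Conversely, an orientation preserving ring map $f\colon E\to E'$ induces a map $MU_*E\to MU_*E'$ of frame rings.
By Theorem~\ref{thm:class} this map is determined by the morphism of laws.
As $MU_*E\cong B$ satisfies Landweber's condition, we have $MU_*(E\wedge X)=MU_*E\otimes_LMU_*X$.
So the effect of $f$ on $MU_*(E\wedge X)$ is determined.
By Lemma~\ref{lem:top} so is its effect on $E_*X$, and hence so is its homotopy class.
\end{proof}

\begin{remark}
Condition (1) for $n=0$ says that $R$ is torsion-free. By Theorem~\ref{thm:hyp}, a one-dimensional law that satisfies it
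is therefore automatically strict and commutative.
So \emph{all} Landweber exact laws over evenly graded rings form a category equivalent to that of the complex oriented ring spectra which carry them.
By Theorem~\ref{thm:class} it is also equivalent to the category of even associative algebras in $MU_*MU$-comodules
that satisfy Landweber's condition and are equipped with a frame.
\end{remark}

\begin{remark}
Examples with a non-central orientation exist at every height.
Let $K$ be the coefficient ring of a Lubin--Tate theory, and let $\Pi$ be any subgroup of its Morava stabilizer group.
The completed skew group rings of $\Pi$ over the $P_n(K)$ form a law over $R=K\rtimes\Pi$.
It satisfies condition (1), because $R/I_n$ is a free module over the corresponding quotient of $K$.
\end{remark}

\end{document}
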